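\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Bis}{\mathrm{Bis}}

\begin{document}
\title{Collapse, reduction and the L\"uders postulate\\ on K\"ahler state manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic Schr\"odinger evolution of Brody and Hughston on an arbitrary compact K\"ahler manifold. We show that the state always collapses to an eigenstate, exponentially fast, whatever the curvature. We correct the curvature criterion for the reduction of a commuting observable, and show that every projective toric manifold has metrics for which each observable reduces all those commuting with it. The L\"uders postulate, in contrast, is very restrictive. We find a necessary and sufficient condition for it, and classify the toric and the simply connected homogeneous state manifolds on which it holds for all observables. The only irreducible ones of complex dimension three or more are the projective spaces with the Fubini--Study metric.
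\end{abstract}

\section{Introduction}

In reference \cite{h}, Hughston described the collapse of the wave function by a diffusion on $\CP^n$, the stochastic Schr\"odinger evolution (SSE). Brody and Hughston \cite{bh} extended it to the nonlinear quantum mechanics of Kibble \cite{ki}, where the states form a K\"ahler manifold $\M$ and the observables generate holomorphic isometries. They showed that if a holomorphic sectional curvature $K_H$ determined by the Hamiltonian $H$ has a positive lower bound, then the expected dispersion of $H$ is $O(1/t)$. They also proposed positive bisectional curvature as the criterion for the dispersion of a commuting observable to be reduced.

Hughston and Tod \cite{ht} applied these criteria to metrics on which $U(N)$ acts with hypersurface orbits. They found collapse processes, concluded that among their compact examples only those on $\CP^N$ also reduce the spin, and verified the L\"uders postulate for the $U(N)$-invariant Hamiltonian. Their analysis rests on the fact that the symmetry makes the SSE one-dimensional. We know of no later treatment without this simplification, and our purpose is to give one.

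The L\"uders postulate \cite{lu} says that when a measurement selects a degenerate eigenspace, the final state in that eigenspace is determined by the initial state. For the Fubini--Study metric it is a consequence of the SSE \cite{abbh}. The examples of \cite{ht} might suggest that it survives generally in the nonlinear theory. We shall find that it generically fails, and that among toric and homogeneous state manifolds it comes close to characterising linear quantum mechanics. This complements the characterisation by maximal symmetry discussed by Ashtekar and Schilling \cite{as}. Collapse and reduction, on the other hand, turn out to be much less restrictive than they appeared.

The article is arranged as follows. Section 2 recalls the evolution. In Section 3 we prove exponential collapse with no assumption on curvature or symmetry. In Section 4 we find a term missing from the reduction formula of \cite{bh,ht}, and show that the corrected criterion does not single out $\CP^N$. In Section 5 we determine the possible final states, obtain the criterion for the L\"uders postulate, and settle the case of two complex dimensions. The classifications of toric and of homogeneous state manifolds occupy Sections 6 and 7.

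\section{Observables and the stochastic evolution}

Let $(\M,g,J)$ be a connected K\"ahler manifold of complex dimension $n$, compact except where we say otherwise. An observable is a real function $H$ for which $T=J\nabla H$ is a Killing vector. Then $T$ and $X=\nabla H$ are holomorphic. The dispersion of $H$ is $V=g(X,X)$, and $\nabla V=2\nabla_XX$. A second observable $F$, with dispersion $V^F$, commutes with $H$ if $TF=0$, and in that case $[X,\nabla F]=0$.

We take $H$ to be nonconstant and write $Z$ for its critical set, the set of eigenstates. The following facts are standard \cite{fr,at}. The set $Z$ is a finite union of disjoint connected complex submanifolds, the {\em critical manifolds}. The Hessian of $H$ commutes with $J$ and is nondegenerate on their normal spaces. Exactly one critical manifold consists of local minima, and we call it the {\em ground manifold}. Near any point of $Z$ there are holomorphic coordinates in which $X$ is linear and diagonal.

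The SSE is the covariant Ito equation
\[
dx_t=\left(2T-\tfrac14\sigma^2\nabla V\right)dt+\sigma X\,dW_t,
\]
where $\sigma\ne0$ is a constant and $W_t$ is a Brownian motion. The flow of $T$ preserves $g$, $H$ and all observables commuting with $H$, and it fixes $Z$ pointwise. Composing with this flow removes the term $2T$ without changing those observables, their dispersions, or the distance from any point of $Z$. We therefore drop that term. The Stratonovich form of the SSE and its generator are then
\begin{equation}
dx_t=\sigma X\circ dW_t-\tfrac12\sigma^2\nabla V\,dt,\qquad
L=\tfrac12\sigma^2\left(X^2-\nabla V\right),\label{sse}
\end{equation}
with vector fields acting as derivations. The law of the process is the same for $H$ and $-H$. We shall use the identities \cite{bh}
\begin{equation}
LH=LF=0,\qquad L(H^2)=\sigma^2V^2,\qquad LV=-\sigma^2K_HV^2,\label{basic}
\end{equation}
where $F$ commutes with $H$ and $K_H$ is the sectional curvature of the plane spanned by $X$ and $T$. A subscript $t$ denotes evaluation at $x_t$, and $c,c_1$ denote positive constants, independent of $t$ and $x_0$, of which $c$ may change from line to line.

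\section{Collapse without a curvature condition}

When $K_H$ changes sign, $V_t$ need not be a supermartingale, and we need a replacement for it. Fractional powers are a familiar device in stochastic stability \cite{kh}, and exponential collapse is known in the linear theory \cite{bp}. Here $V^{1/2}$ alone will not do, because the volatility $\sigma XV$ of $V$ can vanish arbitrarily near a saddle point of $H$. We therefore use two perturbations of $V$ whose volatilities cannot both be small.

By compactness and (\ref{basic}),
\begin{equation}
|\nabla V|\le cV^{1/2},\qquad |XV|\le cV,\qquad |LV|\le cV^2.\label{bounds}
\end{equation}
Thus $\log V_t$ has bounded drift and volatility, and a path starting outside $Z$ does not reach $Z$ in finite time.

Choose a smooth function $u$ equal to $s\mapsto s-E$ near each critical value $E$ of $H$. Since $V$ is comparable to the squared distance from $Z$, there is an $\epsilon>0$ such that $U=\epsilon u(H)$ satisfies $|U|\le V/2$ on $\M$. Put
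\[
f=(V+U)^{1/2}+(V-U)^{1/2},
\]
so that $V^{1/2}\le f\le2V^{1/2}$. On $N=\{V<\delta\}$, with $\delta$ small, we have $XU=\epsilon V$ and $LU=0$. Hence on $N\setminus Z$
\[
Lf=\sum_\pm\left[\frac{LV}{2(V\pm U)^{1/2}}-\frac{\sigma^2(XV\pm\epsilon V)^2}{8(V\pm U)^{3/2}}\right].
\]
The first terms are $O(V^{3/2})$, and $\sum_\pm(XV\pm\epsilon V)^2\ge2\epsilon^2V^2$. After decreasing $\delta$ we obtain
\begin{equation}
Lf\le-c_1V^{1/2}\quad\mbox{on }N\setminus Z.\label{lyap}
\end{equation}
Outside $N$ the function $Lf$ is bounded and $L(H^2)\ge\sigma^2\delta^2$. For a large constant $b$ we therefore have $L(f-bH^2)\le-c_1V^{1/2}$ on all of $\M\setminus Z$. Since $f-bH^2$ is bounded, Ito's formula shows that
\[
\Psi(x)=\EE_x\int_0^\infty V_t^{1/2}\,dt
\]
is a bounded function of the initial state $x$.

We now improve this bound. For $x\in N$ let $\tau$ be the exit time from $N$. By (\ref{lyap}),
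\[
\EE_x\int_0^\tau V_t^{1/2}dt\le f(x)/c_1,\qquad \mathbb{P}_x(\tau<\infty)\le f(x)/\delta^{1/2}.
\]
The strong Markov property and the boundedness of $\Psi$ now give $\Psi\le\gamma^{-1}V^{1/2}$ on $N$ for some $\gamma>0$. Decreasing $\gamma$, we have this on $\M$. The function
\[
I(t)=\int_t^\infty\EE V_s^{1/2}\,ds=\EE\Psi(x_t)
\]
thus satisfies $I'\le-\gamma I$, so that $I(t)\le\gamma^{-1}V_0^{1/2}e^{-\gamma t}$. Since $\liminf\EE V_s=0$ and $|LV|\le cV^{1/2}$, we also have $\EE V_t\le cI(t)$.

Finally, embed $\M$ in a Euclidean space. Each coordinate function $\chi$ satisfies $|L\chi|+(X\chi)^2\le cV^{1/2}$. So the drift of $\chi(x_t)$ converges absolutely and its martingale part is bounded in $L^2$. Their remainders after time $t$ have expected size at most $cI(t)$ and $cI(t)^{1/2}$ respectively. The limit of $x_t$ lies in $Z$ because $\int V_t^{1/2}dt$ is finite. We have proved the following.

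\begin{result}
On any compact K\"ahler manifold, for any Hamiltonian and any initial state, $x_t$ converges almost surely to an eigenstate $x_\infty$. There are constants $c,\gamma>0$, independent of the initial state, such that
\begin{equation}
\EE V_t\le cV_0^{1/2}e^{-\gamma t},\qquad
\EE\,\mathrm{dist}(x_t,x_\infty)\le cV_0^{1/4}e^{-\gamma t/2}.\label{rate}
\end{equation}
\end{result}

Almost sure convergence also holds on a noncompact $\M$ if $H$ is proper and bounded on one side, as in the semi-infinite examples of \cite{ht}. Suppose that $H\ge0$, and stop the process when $H$ reaches a large regular value $m$. The bound for $L(f-bH^2)$ holds on the compact set $\{H\le m\}$, so the argument above shows that the stopped process converges, with limit in $Z$ if it is never stopped. The stopped $H_t$ is a bounded martingale, so the probability of stopping is at most $H_0/m$, and we let $m\to\infty$.

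\section{Reduction of commuting observables}

We say that $H$ {\em reduces} a commuting observable $F$ if $V^F_t$ is a supermartingale for every initial state, which is equivalent to $LV^F\le0$. To compute $LV^F$, take $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and introduce the unnormalised sectional and bisectional curvatures
\[
\Sec(u,v)=g(R(u,v)v,u),\qquad \Bis(u,v)=g(R(u,Ju)Jv,v).
\]
They are related by $\Bis(u,v)=\Sec(u,v)+\Sec(u,Jv)$.

Let $Y=\nabla F$, and let $A=\nabla X$ and $B=\nabla Y$ be the Hessians, regarded as symmetric endomorphisms. Commutation says that $AY=BX$. The second-derivative identity for the Killing vector $JX$ is $\nabla_wA=-JR(w,JX)$, and similarly for $B$. Differentiating $AY=BX$ and using the Bianchi identity, we find
\[
(BA-AB)w=R(JX,w)JY+R(w,JY)JX=R(X,Y)w.
\]
Now $XV^F=2g(AY,Y)$, and
\[
X^2V^F=-2\,\Bis(X,Y)+4g(AY,BX),\qquad g(\nabla V,\nabla V^F)=4g(AX,BY).
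\]
Since $g(AY,BX)-g(AX,BY)=g((BA-AB)Y,X)=\Sec(X,Y)$, we arrive at
\begin{equation}
LV^F=-\sigma^2\mathcal{A},\qquad
\mathcal{A}=\Bis(X,Y)-2\,\Sec(X,Y)=\Sec(X,JY)-\Sec(X,Y).\label{anti}
\end{equation}
On a toric manifold $\mathcal A$ is, up to normalisation, the anti-bisectional curvature that Khan and Zhang \cite{kz} studied in connection with optimal transport.

Theorem 4 of \cite{bh} (we refer to the arXiv version), which is the formula used in \cite{ht}, has $\Bis(X,Y)$ in place of $\mathcal A$. The linear theory decides between the two. There $V^F=\langle F^2\rangle-\langle F\rangle^2$, both expectations are martingales, and $dF_t=\sigma g(X,Y)dW_t$. The drift of $V^F$ is therefore $-\sigma^2g(X,Y)^2$. For holomorphic sectional curvature one, we do have $\mathcal A=g(X,Y)^2$, whereas $\Bis(X,Y)=\frac12(VV^F+g(X,Y)^2)$. The two formulae agree when $F=H$.

The correction changes the conclusion of \cite{ht}. In the $U(N)$-invariant metrics considered there, $H$ has one sign, and a spin observable has the form $S=\eta H$ with $\eta$ a function on $\CP^{N-1}$. The metric on the $\CP^{N-1}$ directions is proportional to $|H|$, so $V^S=\eta^2V+\eta_1|H|$ for another function $\eta_1$ on $\CP^{N-1}$. Both $\eta$ and $\eta_1$ are constant along the evolution, whence $\mathcal A=\eta^2K_HV^2$. So $K_H\ge0$ is enough to reduce every spin. This applies to Hitchin's metrics with two bolts, which were excluded in \cite{ht}. The characterisation of $\CP^N$ given there concerns bisectional curvature, and does not carry over to the supermartingale property.

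There are in fact many more examples. Suppose $\M$ is {\em toric}, so that an $n$-torus acts effectively by Hamiltonian isometries, with moment map $\mu$ onto a simple polytope $\Delta$ \cite{del}. In physical terms, there is a complete set of commuting observables. The affine functions of $\mu$ will be called toric observables. The torus is maximal in the compact group of holomorphic isometries, so any commuting pair of observables is conjugate to a toric pair.

Write $\Delta=\{\ell_a\ge0\}$, where $\ell_a$ is affine with linear part the primitive normal $\nu_a$. Each K\"ahler class contains a canonical metric \cite{gu}, for which the inverse of the matrix $g(\nabla\mu_i,\nabla\mu_j)$ is $\frac12\sum_a\nu_a\otimes\nu_a/\ell_a$. If $F$ is toric with linear part $h$, a Lagrange multiplier calculation gives, in the interior of $\Delta$,
\[
V^F=\min\Big\{2\sum_ak_a^2\,\ell_a(\mu):\ \sum_ak_a\nu_a=h\Big\}.
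\]
As a minimum of affine functions, $V^F$ is concave in $\mu$, and by continuity it is concave on all of $\Delta$. For toric $H$ the process $\mu(x_t)$ is a martingale by (\ref{basic}). Jensen's inequality completes the proof of the following.

\begin{result}
$H$ reduces a commuting observable $F$ if and only if the curvature $\mathcal A$ of (\ref{anti}) is nonnegative everywhere. Every K\"ahler class on a compact toric manifold contains a metric for which each observable reduces every observable commuting with it.
\end{result}

The case $F=H$ of the second statement also follows from S.~Zhang's theorem \cite{zh} that the canonical metrics have positive holomorphic sectional curvature.

\section{The L\"uders postulate on a general state manifold}

By Result 1 the final state always exists. We say that $H$ satisfies the L\"uders postulate {\em at a critical manifold $C$} if, for every initial state, $x_\infty$ is almost surely constant on the event $\{x_\infty\in C\}$. We say that $H$ satisfies the postulate if it does so at every critical manifold. Different critical manifolds are counted as different outcomes even when they share an eigenvalue, and we do not prescribe which point of $C$ is to be selected.

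\subsection*{The possible final states}

Let $\phi_s$ be the flow of $X$ and $\psi_s$ the flow of $-\nabla V$. Let $\mathcal R(x)$ be the closure of the set of points obtained from $x$ by finitely many maps $\phi_s$, with $s$ real, and $\psi_s$, with $s\ge0$. We claim that the support of the law of $x_\infty$, given $x_0=x$, is $\mathcal R(x)\cap Z$.

By the Stroock--Varadhan theorem \cite{sv}, the support of $x_t$ is the closure of the set of positions at time $t$ of solutions of
\[
\dot y=v(t)X-\tfrac12\sigma^2\nabla V,\qquad y(0)=x,
\]
with $v$ piecewise constant. The product formula for flows puts these positions in $\mathcal R(x)$, so $x_\infty\in\mathcal R(x)$ almost surely. Conversely, $v=0$ gives the flow $\psi$, while $v=s/\epsilon$ for a time $\epsilon$ gives $\phi_s$ in the limit $\epsilon\to0$. So for any neighbourhood of a point $p\in\mathcal R(x)$, there is a time at which $x_t$ lies in it with positive probability. If $p\in Z$, the second estimate in (\ref{rate}), taken at $t=0$, shows that a path started close to $p$ ends close to $p$ with high probability. The claim follows from the Markov property.

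In particular, the postulate holds at $C$ precisely when $\mathcal R(x)\cap C$ has at most one point for every $x$.

\subsection*{The ground manifold}

Now let $C$ be the ground manifold. Let $\M_C$ be the open set of points for which
\[
\pi(x)=\lim_{s\to-\infty}\phi_s(x)
\]
lies in $C$. The linearising coordinates show that $\pi:\M_C\to C$ is a holomorphic submersion with connected fibres (compare \cite{cs}). In the linear theory it is the orthogonal projection. The complement of $\M_C$ is a finite union of submanifolds of real codimension at least two, because the Morse indices are even.

Suppose the postulate holds at $C$. For $x\in\M_C$ and small $s\ge0$, both $\pi(x)$ and $\pi(\psi_sx)$ lie in $\mathcal R(x)\cap C$, so they coincide. Hence
\begin{equation}
d\pi(\nabla V)=0\quad\mbox{on }\M_C.\label{crit}
\end{equation}

Conversely, assume (\ref{crit}). By the bound on the codimension, the points whose $\psi$-orbits meet the complement of $\M_C$ form a null set. So $\pi\circ\psi_s=\pi$ almost everywhere, and also $\pi\circ\phi_s=\pi$. Diffeomorphisms preserve null sets, so $\pi\circ\Gamma=\pi$ almost everywhere for every $\Gamma$ in the group generated by the two flows. By continuity this holds throughout $\M_C\cap\Gamma^{-1}\M_C$. Thus $\pi$ is constant on the part of any orbit of the group lying in $\M_C$, and hence on $\mathcal R(x)\cap\M_C$. Since $\pi$ is the identity on $C$, the postulate holds at $C$.

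Condition (\ref{crit}) says that $\nabla_XX$ is tangent to the fibres of $\pi$, which is certainly so if they are totally geodesic. We shall need the converse in two cases.

Suppose first that $C$ has complex codimension one. Away from $C$ the fibres are then spanned by $X$ and $T$, and $TV=0$. So (\ref{crit}) is equivalent to
\begin{equation}
dV\wedge dH=0,\label{geo}
\end{equation}
which extends to $\M$ by continuity and makes the fibres totally geodesic.

Suppose next that $g$ is real analytic, and assume (\ref{crit}). At $p\in C$ use Bochner coordinates \cite{bo,ca}. In these a K\"ahler potential $\Sigma$ is the squared norm plus terms of degree at least two in both the holomorphic and the antiholomorphic variables. They are unique up to a unitary transformation, so the flow of $T$ is linear in them. We may thus write them as $(z^i,w^a)$, with
\[
X=\xi+\bar\xi,\qquad \xi=\xi^i\partial_i,\qquad \xi^i=\lambda_iz^i,\qquad\lambda_i>0.
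\]
The fibre through $p$ is $w=0$, and on it (\ref{crit}) reads $\Gamma^a_{ij}\xi^i\xi^j=0$. Let $h$ be the restriction of $\partial\Sigma/\partial\bar w^a$ to $w=0$. Since $\partial_ig_{j\bar a}=\Gamma^k_{ij}g_{k\bar a}+\Gamma^b_{ij}g_{b\bar a}$, we obtain
\begin{equation}
\xi^i\xi^j\partial_i\partial_jh=\Gamma^k_{ij}\xi^i\xi^j\,\partial_kh.\label{pde}
\end{equation}
Every monomial $z^\alpha\bar z^\beta$ of $h$ has $|\alpha|\ge2$. The operator on the left multiplies it by
\[
\Big(\sum_i\alpha_i\lambda_i\Big)^2-\sum_i\alpha_i\lambda_i^2>0,
\]
while the operator on the right raises the order of vanishing. So $h$ has no lowest-order term, and $h=0$. Then $g_{k\bar a}$ and $\partial_ig_{j\bar a}$ vanish on $w=0$, and so does $\Gamma^b_{ij}$. The fibre is totally geodesic near $p$, and therefore everywhere by analyticity.

\subsection*{Generic metrics and surfaces}

Suppose that $\dim C>0$. Let $g$ vary among the $T$-invariant metrics in its K\"ahler class, with the $C^\infty$ topology. This does not change $X$, $C$ or $\pi$, and the failure of (\ref{crit}) is an open condition. To see that it is dense, choose $x$ with $H(x)$ strictly between the two lowest critical values. Put $\chi=b(H)\,(k\circ\pi)$, where $b$ is supported between those values, $b(H)=(H-H(x))^2$ near $x$, and $k$ is a function on $C$ with $k=0$ and $dk\ne0$ at $\pi(x)$. Adding $\epsilon\,dd^c\chi$ to the K\"ahler form replaces $H$ by $H+\epsilon X\chi$, and so $V$ by $V+\epsilon X^2\chi$. At $x$ the metric is unchanged, while $\nabla V$ acquires the term $2\epsilon V^2\nabla(k\circ\pi)$, which is nonzero and normal to the fibre. So (\ref{crit}) fails for all but at most one small $\epsilon$.

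In any dimension, (\ref{geo}) implies the whole postulate. Both flows then preserve each gradient line of $H$, and the ends of such a line lie at different levels. If $n=2$, a critical curve has a definite normal Hessian, so it is the ground manifold of $H$ or of $-H$. The postulate at that curve then implies (\ref{geo}). We can now collect our conclusions.

\begin{result}
Let $H$ be a nonconstant observable on a compact K\"ahler manifold.
\begin{enumerate}
\item[(i)] The law of the final state has support $\mathcal R(x_0)\cap Z$.
\item[(ii)] The L\"uders postulate holds at the ground manifold $C$ if and only if $\nabla V$ is tangent to the fibres of $\pi$. If $g$ is real analytic, or $C$ has codimension one, this is equivalent to the fibres being totally geodesic.
\item[(iii)] If $\dim C>0$, the postulate fails for an open dense set of $T$-invariant metrics in the K\"ahler class.
\item[(iv)] If $n=2$, the postulate holds if and only if the eigenstates are isolated or $dV\wedge dH=0$.
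\end{enumerate}
\end{result}

Observables obeying (\ref{geo}) are known as Killing potentials with geodesic gradients. On compact surfaces they have been classified explicitly by Derdzinski \cite{de}, building on \cite{dm}, and the surface must be $\CP^2$ or a $\CP^1$-bundle. On every other compact K\"ahler surface, therefore, every nonconstant observable with a non-isolated eigenstate violates the postulate. For geodesic gradients in higher dimensions see \cite{dp}.

\section{Toric state manifolds}

We now ask when the postulate holds for all observables. Some symmetry must be assumed, since the question is empty when there are no degenerate observables. In this section $\M$ is toric, with any smooth invariant K\"ahler metric, and we assume only that each toric observable satisfies the postulate at its ground manifold.

On the open orbit of the complexified torus there are linear coordinates $s^i$, angles $\theta^i$ and a strictly convex function $\Phi(s)$ on $\mathbf R^n$ such that \cite{gu}
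\[
g=\Phi_{ij}(ds^ids^j+d\theta^id\theta^j),\qquad\mu_i=\Phi_i,\qquad\nabla\mu_i=\partial/\partial s^i.
\]
Here subscripts on $\Phi$ denote derivatives. We are free to make affine changes of the $\mu_i$, with the dual changes of the $s^i$.

We first determine $\Delta$. Let $\ell\ge0$ be the affine function defining a facet, normalised to have maximum one on $\Delta$. Its ground manifold has codimension one, so (\ref{geo}) holds. The level sets of $\ell$ are convex, and so its dispersion is a positive function of $\ell$ alone in the interior of $\Delta$. By continuity this remains true wherever $0<\ell<1$. The dispersion vanishes at the vertices, so $\ell$ is $0$ or $1$ at each vertex.

It follows that $\Delta$ is a product of simplices. This is a theorem of Kaibel and Wolff \cite{kw}, which has a short proof in our situation. Take as coordinates $\mu_i$ the normalised functions of the $n$ facets through one vertex. The adjacent vertices are the unit vectors $e_i$. Any other facet function equals $1$ at the origin and $0$ or $1$ at each $e_i$, so it is $1-\sum_{i\in I}\mu_i$ for some nonempty set $I$. Each $e_i$ lies on exactly $n$ facets, so the sets $I$ partition $\{1,\ldots,n\}$. The primitive normals at the origin form a lattice basis, so as a complex toric manifold $\M$ is the product of the spaces $\CP^{|I|}$.

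Next consider an edge of $\Delta$ with direction $e$, and let $\mathfrak w$ be the hyperplane $e\cdot s=0$. For $h$ in an open cone of $\mathfrak w$, the observable $h\cdot\mu$ has its minimum exactly on this edge. The complex subtorus generated by $\mathfrak w$ fixes the ground manifold, so by a count of dimensions its orbits are open in the fibres of $\pi$. Since $V=\Phi_{ij}h^ih^j$, we have $d\mu(\nabla V)=\partial_h^2\mu$, and (\ref{crit}) says that $\partial_h^2\mu\in d\mu(\mathfrak w)$. By polarisation, all second derivatives of $\mu$ along $\mathfrak w$ are tangent to the hypersurface $\mu(s+\mathfrak w)$. We conclude that
\begin{equation}
\mbox{$\mu$ maps each level set of $e\cdot s$ into an affine hyperplane.}\label{flat}
\end{equation}
The simplices now fall into two cases.

\subsection*{Case 1: a simplex of dimension at least two}

Let $|I|\ge2$, and put $\mu_0=1-\sum_{i\in I}\mu_i$, $s^0=0$ and $e_0=0$. For distinct $a,b\in I\cup\{0\}$ there is an edge with direction $e=e_a-e_b$. Fix a level set of $s^a-s^b$, and let $\Pi$ be the hyperplane given by (\ref{flat}). We claim that $\Pi$ contains the face $\mu_a=\mu_b=0$, which has codimension two.

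The level set corresponds to an orbit of the complex subtorus generated by $\mathfrak w$. Let $x$ be a point of this orbit. The observable $\mu_a+\mu_b$ has its linear part in $\mathfrak w$, and its ground manifold $C$ lies over the face in question. So the closure of the orbit contains $\pi(x)$, which belongs to the open torus orbit of $C$ because $\pi$ is an equivariant submersion. The subtorus is transitive on that open orbit, since $\mathfrak w$ and the linear part of $\mu_a$ span $\mathbf R^n$ and $\nabla\mu_a$ vanishes on $C$. The closure therefore contains $C$, which proves the claim.

Thus $\mu_a/\mu_b$ is constant on each level set, say $\log(\mu_a/\mu_b)=\rho_{ab}(s^a-s^b)$. For three distinct indices,
\[
\rho_{ab}(y)+\rho_{bc}(y')=\rho_{ac}(y+y')
\]
for all real $y,y'$. Differentiating, we see that the $\rho_{ab}$ are affine with a common slope $\kappa$, which is positive by convexity of $\Phi$. Solving for the $\mu_i$ and integrating gives
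\[
\Phi=\kappa^{-1}\log\Big(1+\sum_{i\in I}w_ie^{\kappa s^i}\Big)+\widetilde\Phi,
\]
where the $w_i$ are positive constants and $\widetilde\Phi$ depends only on the remaining variables. So $\CP^{|I|}$ splits off as a Riemannian factor with a Fubini--Study metric.

\subsection*{Case 2: the intervals}

After removing these factors we have $\Delta=[0,1]^r$. The facet condition gives $\Phi_{ii}=f_i(\mu_i)$, where $f_i$ is smooth and positive on $(0,1)$ and tends to zero at the ends. In particular $\mu_i$ takes every value in $(0,1)$ along each $s^i$-line. For $j\ne i$ we have, without summation,
\[
\Phi_{iij}=f_i'\,\Phi_{ij},\qquad \Phi_{iijj}=f_i''\,\Phi_{ij}^2+f_i'f_j'\,\Phi_{ij}.
\]
Suppose $\Phi_{ij}\ne0$ at some point. The first equation, and its counterpart with $i$ and $j$ exchanged, show that $\Phi_{ij}\neq0$ on the whole $(s^i,s^j)$-plane through that point. The symmetry of the second then gives $f_i''(\mu_i)=f_j''(\mu_j)$ on this plane. As $\mu_i,\mu_j$ are local coordinates there, both sides are constant. Hence $f_i(y)=f_j(y)=\kappa y(1-y)$ for some $\kappa>0$.

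Join $i$ to $j$ when $\Phi_{ij}$ is not identically zero. Then $\Phi$ is a sum over the components of the resulting graph, and $\M$ is the corresponding Riemannian product. A component with one vertex is a sphere of revolution.

Consider a component with $k\ge2$ vertices, and write $\Phi$ for its summand. The constant $\kappa$ is common to its vertices, and $\Lambda=e^{\kappa\Phi}$ satisfies $\Lambda_{ii}=\kappa\Lambda_i$ for each $i$. Therefore
\[
\Lambda=\sum_{v\in\{0,1\}^k}w_v\,e^{\kappa v\cdot s}
\]
with constants $w_v$. These are positive. Indeed, if $h\cdot\mu$ has its maximum only at the vertex $v$, then $\mu\to v$ exponentially along the ray $s=\tau h$. So $\Phi-v\cdot s$ has a finite limit along the ray, and this limit is $\kappa^{-1}\log w_v$.

Now apply (\ref{flat}) with $e=e_i$. Write $v=(v_i,v')$ and $y=e^{\kappa s^i}$. The other $\mu_j$ are local coordinates on a level set of $s^i$, so there $\mu_i=\alpha_y(\mu')$ for an affine function $\alpha_y$ of those coordinates. Multiplying by $\Lambda$ and comparing exponentials, we find
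\[
\alpha_y(v')=\frac{y}{y+q(v')},\qquad q(v')=\frac{w_{(0,v')}}{w_{(1,v')}}.
\]
Expanding in $1/y$ shows that both $q$ and $q^2$ are affine functions on $\{0,1\}^{k-1}$. If $q=q_0+\sum_jq_jv_j$, the coefficient of $v_jv_l$ in $q^2$ is $2q_jq_l$ for $j\neq l$. So $q$ depends on at most one variable $v_j$. Since $\log w_v=\log w_{(0,v')}-v_i\log q(v')$, the only monomials containing $v_i$ in the multilinear expansion of $\log w_v$ are $v_i$ and $v_iv_j$. This holds for each $i$, so $\Lambda$ is a product of functions of disjoint sets of one or two variables. The component is connected, and so $k=2$.

Let $z_1,z_2$ be affine coordinates on the two copies of $\CP^1$. As $\mu_i$ vanishes to exactly second order at $z_i=0$, the function $|z_i|^2$ is a multiple of $e^{\kappa s^i}$. After rescaling, the K\"ahler potential is proportional to
\begin{equation}
\log\left(1+|z_1|^2+|z_2|^2+\beta|z_1z_2|^2\right),\qquad \beta>0,\quad\beta\ne1.\label{quad}
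\end{equation}
We call this a {\em twisted quadric}. Its metric is induced by the embedding $[1:z_1:z_2:\sqrt\beta z_1z_2]$ in $\CP^3$, and is not a product.

\bigskip

Each factor we have found satisfies the postulate for every toric observable. For Fubini--Study metrics this is the theorem of \cite{abbh}, and on a sphere the eigenstates are isolated. On a twisted quadric the only nonconstant toric observables with non-isolated eigenstates are the affine functions of $\mu_1$ or of $\mu_2$, and these obey (\ref{geo}). On a product, any observable is conjugate to a sum of toric observables on the factors. Then $V$ is also a sum, each component of $x_t$ obeys the SSE of its own factor, and the critical manifolds are products. So the postulate holds on the product, and we have the following classification.

\begin{result}
For a compact toric K\"ahler manifold the following are equivalent:
\begin{enumerate}
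\item[(i)] every observable satisfies the L\"uders postulate;
\item[(ii)] every observable satisfies it at its ground manifold;
\item[(iii)] $\M$ is a Riemannian product of Fubini--Study projective spaces, spheres of revolution and twisted quadrics (\ref{quad}).
\end{enumerate}
\end{result}

The compact $U(N)$-invariant examples of \cite{ht} with $N\ge2$ are toric. Although their invariant Hamiltonians satisfy the postulate, each of them, apart from the Fubini--Study metric, has another observable that violates it.

\section{Homogeneous state manifolds}

Finally, suppose that $\M$ is simply connected and that its holomorphic isometries act transitively, so that all states are equivalent. Assume again that every observable satisfies the postulate at its ground manifold. By Borel's theorem \cite{bor}, $\M$ is a Riemannian product of flag manifolds $G/P$ with $G$ complex and simple, each with a real analytic metric invariant under a compact form of $G$. The assumption passes to the factors. We may therefore take $\M=G/P$, and since the only factor of dimension one is the round sphere, we may take $n\ge2$.

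The parabolic subgroup $P$ is specified by the set of marked simple roots, those not belonging to its Levi factor. Fix a marked root $\delta$, with fundamental weight $\varpi$. The big cell about the base point $o$ has coordinates $z_\alpha$, given by $\exp(\sum z_\alpha e_{-\alpha})\cdot o$, where $\alpha$ runs over the positive roots outside the Levi factor. Choose $h$ in the real Cartan subalgebra with $\delta(h)=0$ and all other simple roots positive on $h$. There is an observable whose gradient flow multiplies $z_\alpha$ by $e^{s\alpha(h)}$. Its ground manifold contains the $z_\delta$-axis, and on the big cell $\pi$ is the projection to that axis. By Result 3(ii), the hypersurface $D^\circ=\{z_\delta=0\}$ is totally geodesic.

Consider the map from $\M$ to the projective space of the representation with highest weight $\varpi$. On the big cell, the ratio of the coordinates of weights $\varpi-\delta$ and $\varpi$ is a nonzero multiple of $z_\delta$. The weight $\varpi-\delta$ is a Weyl conjugate of $\varpi$. The zero divisor of any such extremal coordinate is a translate of the Schubert divisor belonging to $\delta$, and is reduced, irreducible and normal \cite{rr,bk}. So the closure $D$ of $D^\circ$ is a divisor of this kind.

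We claim that $D$ is smooth and totally geodesic. Given $y\in D$, choose points of $D^\circ$ tending to $y$ whose tangent spaces converge to a complex hyperplane $\Pi\subset T_y\M$. Geodesics tangent to $D^\circ$ stay in $D$ by analyticity, so $\exp_y\Pi\subset D$. A small ball in $\Pi$ thus maps to a real submanifold $D'\subset D$ of the same dimension as $D$. The regular points of $D$ are dense in $D'$, so $D'$ has complex tangent spaces and is a complex hypersurface. A normal variety is locally irreducible, so $D=D'$ near $y$. Hence $D$ is smooth, and it is totally geodesic by continuity.

The zero divisor of the coordinate of lowest weight is a translate of $D$ and passes through $o$. That coordinate must therefore have nonzero differential at $o$, so the lowest weight is $\varpi-\alpha$ for a root $\alpha$. The lowest weight is $-\varpi^*$, where $\varpi^*$ is again fundamental. Thus $\varpi+\varpi^*$ is a dominant root, and so it is the highest root or the highest short root. By the tables in \cite{bou}, these are single fundamental weights, except for $\varpi_1+\varpi_l$ in type $A_l$ and $2\varpi_1$ in type $C_l$ (including $B_2=C_2$). This restriction applies to every marked root, and leaves two cases.

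\subsection*{Case 1: one marked root}

The root is at an end of $A_l$ or is the first root of $C_l$, and $\M$ is $\CP^l$ or $\CP^{2l-1}$. With one marked root the invariant K\"ahler metric is unique up to scale, so it is a Fubini--Study metric.

\subsection*{Case 2: both ends of $A_l$ marked}

Here $l\ge2$, and $\M$ consists of the pairs $([x],[\xi])\in\CP^l\times\CP^l$ with $\sum x_i\xi_i=0$. We may take $D=\{x_0=0\}$. Since $D$ is totally geodesic, the orthogonal splitting of $T\M|_D$ is parallel and hence holomorphic. So $TD$ is a quotient of $T\M|_D$, and is generated by global sections.

Now $D$ contains the fibre $E\cong\CP^{l-1}$ of the second projection over $[1:0:\cdots:0]$. The normal bundle of $E$ in $\M$ is trivial, and the normal bundle of $D$ restricts to $\mathcal O(1)$ on $E$. The normal bundle of $E$ in $D$ therefore has determinant $\mathcal O(-1)$. But it is a quotient of $TD|_E$, so its determinant is generated by global sections. This contradiction excludes the second case.

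\bigskip

Products of Fubini--Study spaces satisfy the postulate by Result 4, and we reach our final conclusion.

\begin{result}
On a compact simply connected homogeneous K\"ahler manifold, every observable satisfies the L\"uders postulate if and only if the manifold is a Riemannian product of Fubini--Study projective spaces.
\end{result}

In summary, every compact state manifold gives collapse, and every compact toric manifold has metrics giving reduction. But an irreducible state manifold of complex dimension at least three, which is toric or simply connected and homogeneous, obeys the L\"uders postulate for all observables only if it is the state space of ordinary quantum mechanics.

\end{document}
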